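\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{conv}[equation]{Convention}
\renewcommand{\proofname}{\textup{\textbf{Proof}}}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\delbar}{\bar{\partial}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\rank}{rank}

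\begin{document}

\title{Divisibility of the MMM-classes of spin surface bundles:
An elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We reprove Ebert's divisibility theorem for the Morita--Miller--Mumford
classes of spin surface bundles, without the Atiyah--Singer index theorem,
the Madsen--Weiss theorem or real $K$-theory.
The divisibility comes from the classical Riemann--Roch theorem and from
Stokes' formula.
Its optimality in the stable range comes from a cyclic group action on the
curves $u^k+w^N=1$. These examples settle the odd classes as well as the
even ones.
\end{abstract}

\section{Introduction}

By the theorem of Madsen and Weiss \cite{MW}, the stable rational cohomology
of the mapping class groups is the polynomial algebra on the
Morita--Miller--Mumford classes $\kappa_n$, or \emph{MMM-classes}. These
classes are integral, and one can ask which integers divide them modulo
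torsion. Let $B_1=\frac16$, $B_2=\frac1{30},\ldots$ be the Bernoulli numbers
and write $\den$ for the denominator of a rational number. Morita \cite{Mo}
observed that $\den(B_n/2n)$ divides $\kappa_{2n-1}$. Galatius, Madsen and
Tillmann \cite{GMT} showed that this is the maximal divisor in the stable
range, and that the maximal divisor of $\kappa_{2n}$ is $2$.

Ebert \cite{E1} discovered that a spin structure brings additional powers of
$2$, as it does in Rochlin's theorem on the signature. His result consists
of the first three parts of the following statement. The last two parts and
the second one are meant modulo torsion.

\begin{main}
Let $n\geq1$.
\begin{enumerate}
\item For every spin surface bundle, $2^{n+1}$ divides $\kappa_n$ in
integral cohomology.
\item In the stable range, no proper multiple of $2^{2n+1}$ divides the
class $\kappa_{2n}$ of the universal spin surface bundle.
\item For every spin surface bundle, $2^{2n}\den(B_n/2n)$ divides
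$\kappa_{2n-1}$.
\item In the stable range, no proper multiple of $2^{2n}\den(B_n/2n)$
divides the class $\kappa_{2n-1}$ of the universal spin surface bundle.
\end{enumerate}
\end{main}

The proof in \cite[Chapter 7]{E1} rests on two deep theorems. Part 2 is
transported from genus $0$ to high genus by the spin version of the
Madsen--Weiss theorem \cite{Ga}. Part 3, which is stated there for compact
base spaces, uses the Atiyah--Singer theorem for families together with a
parametrized Serre duality. The duality argument is written out for the case
that the number of holomorphic spinors is constant. Part 4 is left open.
Later, Randal-Williams \cite{RW2} found the maximal divisor $48$ of
$\kappa_1$, using real $K$-theory and Madsen--Weiss theory. There is also a
journal article \cite{E2} on Ebert's theorem. I have not been able to consult
it, so my comparisons refer to \cite{E1} and \cite{RW2}, and I claim no
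priority for part 4.

The proof given here uses neither of the two deep theorems, and no spectra or
Bott periodicity. The one substantial result on moduli spaces that it needs
is homological stability, which defines the stable range and enters only in
parts 2 and 4. (Finite generation of homology serves to remove the
compactness assumption.) I now describe the steps and their sources.

\paragraph*{Section \ref{general}:}
We fix the notation and prove the Riemann--Roch formula for bundles of
Riemann surfaces (Proposition \ref{rr}). The error in this formula does not
change when a point is added to a divisor. Letting the divisor move in a
large linear system forces the error to vanish. Adding points one at a time
is the classical method for a single surface, and it also underlies
Deligne's treatment of the determinant of cohomology \cite{De}. I know no
reference for the conclusion by means of a linear system. A reader who is
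willing to quote the index theorem can skip subsection \ref{rrsection}.

\paragraph*{Section \ref{examples}:}
We compute the MMM-classes of an action of $\bZ/2N$ on the curve
$u^k+w^N=1$. The computation is a case of the fixed point formula of Kawazumi
and Uemura \cite{KU}. The numbers $k^{n+1}+(-1)^n$ which come out of it occur,
up to sign, in the oriented case \cite{MT,GMT}, where they enter through maps
of $p$-completed infinite loop spaces. In \cite{E1}, finite groups are set
aside at the prime $2$, because a faithful action of a $2$-group lifts to a
spin structure only if it is free. Our group acts with a kernel of order $2$,
and this removes the obstacle.

\paragraph*{Section \ref{divisibility}:}
We prove the Main Theorem. Parts 2 and 4 are read off from the examples. For
part 3 we follow Ebert's plan of combining a Riemann--Roch formula with one
further factor of $2$. We obtain this factor by showing that the index bundle
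of $\delbar$ on the spin structure is trivial as a \emph{real} vector bundle.
This fact appears in \cite{RW2} as a consequence of the $KO$-orientation,
and is used there to halve the first Chern class. Here it follows from Stokes'
formula and a conjugate-linear perturbation of $\delbar$. The skew symmetry
behind this goes back to Atiyah \cite{At}, and the perturbation was used by
Lee and Parker \cite{LP} to study the parity of spin structures.

\paragraph*{Remark on the notations:}
We mostly keep the notation of \cite{E1}. A bundle and its pullback along a
map of base spaces are denoted by the same letter, and so are cohomology
classes.

\section{Generalities on spin surface bundles}\label{general}

\subsection{Characteristic classes}

A \emph{surface bundle} is a smooth bundle $\pi:E\to B$ over a paracompact
base whose fiber is a closed connected oriented surface of genus $g$. A
fiberwise metric turns the fibers into Riemann surfaces, and local
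holomorphic coordinates can be chosen to vary continuously over $B$
\cite{AB,ES}. The words ``smooth'' and ``holomorphic'' always refer to the
fiber direction, all derivatives in this direction being continuous on $E$.

Let $\Lambda$ be the vertical holomorphic cotangent bundle and let
$e=-c_1(\Lambda)$ be the vertical Euler class. The MMM-classes are
\[
\kappa_n=\pi_!(e^{n+1})\in H^{2n}(B;\bZ),
\]
where $\pi_!$ is integration along the fiber. A \emph{spin structure} is a
complex line bundle $S$ on $E$ with an isomorphism $S^2\cong\Lambda$. This
isomorphism makes $S$ holomorphic. We put $y=-c_1(S)$, so that $e=2y$.

A continuous section $P:B\to E$ determines a holomorphic line bundle $\cO(P)$
with a section vanishing to first order along $P$. The class
$[P]=c_1(\cO(P))$ is the image of the Thom class of the normal bundle
$P^*\Lambda^{-1}$ of $P$. Hence
\begin{equation}\label{section}
\pi_!([P]\,a)=P^*a\quad\text{for all }a\in H^*(E),\qquad P^*[P]=P^*e.
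\end{equation}

\begin{conv}
Unless stated otherwise, an integer $D\geq1$ \emph{divides} an integral
cohomology class if it divides its image in the quotient by the torsion
subgroup.
\end{conv}

The Bernoulli numbers are defined by
\[
\td(x)=\frac{x}{1-\exp(-x)}
=1+\frac x2+\sum_{n\geq1}(-1)^{n+1}B_n\frac{x^{2n}}{(2n)!}.
\]
With $p$ running over primes, von Staudt's theorems
\cite[Appendix B]{MS} say that
\begin{equation}\label{staudt}
\den(B_n/2n)=\prod_{(p-1)\mid 2n}p^{1+\nu_p(2n)}.
\end{equation}

\subsection{The universal bundles and the stable range}\label{universal}

Let $\cM_g^\epsilon$ be the classifying space for spin surface bundles of
genus $g$ and Arf invariant $\epsilon\in\bZ/2$. It fibers over the space
$B\Diff$ of the surface, the fiber being a finite union of copies of
$\bR\bP^\infty$. Since $B\Diff$ has finite type \cite{EE,H1}, the groups
$H_j(\cM_g^\epsilon;\bZ)$ are finitely generated. So $H^j$ modulo torsion is
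$\Hom(H_j,\bZ)$, and divisibility can be tested on homology classes. Each of
these comes from a finite complex. Therefore \emph{a divisibility statement
for all spin surface bundles over finite complexes holds for the universal
bundles, and hence over every base.}

Let $\cM_{g,1}^\epsilon$ be the corresponding space for surfaces with one
boundary circle, near which the bundle and its spin structure are
trivialized. We quote the stability theorem of Harer \cite{H2} and Bauer
\cite{Ba} with the range of Randal-Williams (\cite{RW1}; see
\cite[\S2.2]{RW2} for this formulation).

\begin{thm}\label{stability}
Gluing on a fixed connected spin surface $F$ with one boundary circle gives a
map $\cM_{g,1}^\epsilon\to\cM_{g'}^{\epsilon'}$ which is an isomorphism on
$H_j(-;\bZ)$ for $5j\leq2g-7$.
\end{thm}

We say that $\kappa_n$ is in the \emph{stable range} if $10n\leq2g-7$. This
includes the range used in \cite{E1}. The proofs work equally in any other
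range in which the theorem holds.

For $n\geq1$, the pullback of $\kappa_n$ to $\cM_{g,1}^\epsilon$ does not
depend on $F$. Indeed, the vertical tangent bundle is trivialized along the
gluing circle, so $e=e_1+e_2$ with $e_1$ and $e_2$ supported on the two
pieces. Then $e_1e_2=0$, and $e_2^2=0$ because $e_2$ comes from
$H^2(F,\partial F)$. Thus $e^{n+1}=e_1^{n+1}$.

Take for $F$ first a disc, and then a surface of genus $g'-g>0$, which can
have either Arf invariant. In the stable range we obtain isomorphisms
\begin{equation}\label{transport}
H^{2n}(\cM_g^\epsilon;\bZ)\cong H^{2n}(\cM_{g'}^{\epsilon'};\bZ),
\qquad\kappa_n\mapsto\kappa_n,
\end{equation}
for all $g'>g$ and all $\epsilon'$.

\subsection{Index bundles}

We need only the definition of the index of a family
(\cite[\S2]{AS}, \cite[III.8]{LM}). Let $Q_b$ be a continuous family of
fiberwise elliptic operators over a compact base. There are sections
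$\phi_1,\ldots,\phi_r$ of the target bundle which \emph{stabilize} $Q$,
meaning that
\[
(s,v)\mapsto Q_bs+\phi(v),\qquad\phi(v)=\sum v_i\phi_i,\quad v\in\bC^r,
\]
is onto for each $b$. The kernels of these maps form a vector bundle $V$.
This holds for real-linear as well as for complex-linear operators. In the
complex case, the virtual bundle $[V]-r$ is independent of $\phi$ and is the
\emph{index} of $Q$.

For a holomorphic line bundle $W$ on $E$, let $\ind(W)$ be the index of the
operator $\delbar_W$ from sections of $W$ to sections of
$W\otimes\bar\Lambda$. It commutes with base change and with tensoring by
line bundles from the base. By the classical Riemann--Roch theorem, its rank
is $\deg W+1-g$, and $\delbar_W$ is onto if $\deg W>2g-2$.

\subsection{The Riemann--Roch formula}\label{rrsection}

In this subsection, cohomology is rational \v{C}ech cohomology. For a
holomorphic line bundle $W$ on a surface bundle with compact base, put
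\[
\delta(W)=\ch(\ind(W))-\pi_!(\td(e)\ch(W)).
\]
This class commutes with base change, and
$\delta(W\otimes A)=\ch(A)\,\delta(W)$ for a line bundle $A$ from the base.

\begin{lem}\label{point}
If $P$ is a section of $\pi$, then $\delta(W)=\delta(W(-P))$.
\end{lem}

\begin{proof}
By \eqref{section},
\[
\pi_!\bigl(\td(e)(\ch(W)-\ch(W(-P)))\bigr)
=\pi_!\Bigl([P]\,\frac{\td(e)\ch(W)}{\td([P])}\Bigr)=\ch(P^*W).
\]
So we have to show that $\ind(W)-\ind(W(-P))=[P^*W]$.

Let $z:W(-P)\to W$ be the canonical map, and let $\phi$ stabilize
$\delbar_{W(-P)}$. Then $z\phi$ stabilizes $\delbar_W$, since
$H^1(W(-P))\to H^1(W)$ is onto on every fiber. The two kernel bundles $V'$
and $V$ fit into a sequence
\[
0\to V'\to V\to P^*W\to0,\qquad(s,v)\mapsto(zs,v),\quad(t,v)\mapsto t(P).
\]
The first map is injective and the composite is zero. Suppose that
$\delbar t+z\phi(v)=0$ and $t(P)=0$. Solve $\delbar f+\phi(v)=0$ near $P$.
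Then $t-zf$ is holomorphic and vanishes at $P$, so $t/z$ is smooth and
$(t/z,v)\in V'$. This is exactness at $V$. The last map is onto because
$\rank V=\rank V'+1$.
\end{proof}

\begin{prop}\label{rr}
If $B$ is a finite complex and $g\neq1$, then
$\ch(\ind(W))=\pi_!(\td(e)\ch(W))$ for every holomorphic line bundle $W$ on
$E$.
\end{prop}

\begin{proof}
Let $\delta_j$ be the component of $\delta(W)$ in degree $2j$. Choose a
positive or negative power $L$ of $\Lambda$ whose fiberwise degree $d$
satisfies $d>2g-2$ and $d+1-g>j+1$. Then $U=\ker\delbar_L$ is a vector bundle
on $B$ of rank $d+1-g$. Let $A$ be the dual of the tautological line bundle
on $\bP U$, and let $h=c_1(A)$. Consider the space
\[
X=\{(b,[s],P_1,\ldots,P_d)\mid[s]\in\bP U_b,\ P_i\in\pi^{-1}(b),\
\dv s=P_1+\cdots+P_d\}.
\]
Zeros of holomorphic functions vary continuously, so $X$ is compact. Its
quotient by the symmetric group maps continuously and bijectively, hence
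homeomorphically, to $\bP U$. By the transfer for finite group actions
\cite[III.7.2]{Br}, the map $H^*(\bP U)\to H^*(X)$ is injective.

Over $X$, the $P_i$ are sections of the surface bundle, and the tautological
section of $L\otimes A$ has divisor $\sum P_i$. It therefore gives an
isomorphism $L\otimes A\cong\cO(\sum P_i)$, which is continuous over $X$ by
Cauchy's integral formula. Applying Lemma \ref{point} $d$ times, we find
\[
\delta(W)=\delta(W\otimes L\otimes A)=\exp(h)\,\delta(W\otimes L)
\]
in $H^*(X)$. By injectivity,
\[
\exp(-h)\,\delta(W)=\delta(W\otimes L)\quad\text{in }H^*(\bP U).
\]
Both $\delta(W)$ and $\delta(W\otimes L)$ come from $B$, and
$1,h,\ldots,h^{j+1}$ are linearly independent over $H^*(B)$. In degree
$2j+2$, the coefficient of $h$ is $-\delta_j$ on the left and $0$ on the
right. So $\delta_j=0$.
\end{proof}

\section{Some examples}\label{examples}

\subsection{Cyclic group actions on spin surfaces}

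Recall that $H^*(B(\bZ/2N);\bZ)=\bZ[x]/(2Nx)$, where $x$ is the first Chern
class of the character $1\mapsto\xi=\exp(\pi i/N)$.

\begin{prop}\label{cyclic}
Let $k\geq3$ be odd and let $N$ be even and prime to $k$. There is a spin
surface bundle of genus $(k-1)(N-1)/2$ over $B(\bZ/2N)$ such that
\[
k^n\kappa_n=2^n\bigl(k^{n+1}+(-1)^n\bigr)x^n\quad\text{for all }n\geq1.
\]
\end{prop}

\begin{proof}
Let $C$ be the compact Riemann surface of $u^k+w^N=1$. The map
$u:C\to\bC\bP^1$ has degree $N$. It is totally ramified at the $k$ points
$P_1,\ldots,P_k$ with $w=0$ and at the single point $P_\infty$ over $\infty$,
and it is unramified elsewhere. So
\[
\dv(du)=(N-1)\sum_{i=1}^kP_i-(N+1)P_\infty,\qquad
\dv(w)=\sum_{i=1}^kP_i-kP_\infty.
\]
The first formula gives the genus. The form $\omega=w\,du$ has the divisor
$N\sum P_i-(N+k+1)P_\infty$, which is twice a divisor $\Delta$. Hence
$S=\cO(\Delta)$ is a spin structure, with $S^2\to\Lambda$ given by
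$f_1\otimes f_2\mapsto f_1f_2\omega$.

The automorphism $\tau(u,w)=(u,\xi^2w)$ has order $N$, fixes $P_1,\ldots,P_k$
and $P_\infty$, and satisfies $\tau^*\omega=\xi^2\omega$. So
$f\mapsto\xi\cdot(f\circ\tau)$ lifts $\tau$ to $S$, compatibly with
$S^2\cong\Lambda$. This defines an action of $\bZ/2N$ on the spin surface
$(C,S)$. Its Borel construction is our bundle, and the fixed points give
sections of it.

Since $du$ is invariant, $e=(1-N)\sum[P_i]+(1+N)[P_\infty]$. Since
$\tau^N=\mathrm{id}$, the pullback of $e$ along each of the sections is
killed by $N$. Thus \eqref{section} gives
\[
\kappa_n=\pi_!(e\cdot e^n)=\sum_{i=1}^k(P_i^*e)^n+(P_\infty^*e)^n.
\]
At $P_i$ the function $w$ is a local coordinate, so $P_i^*e=2x$. At
$P_\infty$ it has a pole of order $k$, so $kP_\infty^*e=-2x$. Multiplying by
$k^n$ gives the formula.
\end{proof}

\section{Divisibility of the MMM-classes}\label{divisibility}

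\subsection{The general case}

We begin with part 1 of the Main Theorem, whose one-line proof is that of
\cite{E1}.

\begin{prop}\label{easy}
For a spin surface bundle, $\kappa_n=2^{n+1}\pi_!(y^{n+1})$ in integral
cohomology.
\end{prop}

\begin{proof}
Substitute $e=2y$.
\end{proof}

The examples restrict the possible divisors in all degrees at once.

\begin{prop}\label{bound}
Let $n\geq1$, and suppose that $D$ divides
$\kappa_n\in H^{2n}(\cM_g^\epsilon;\bZ)$ in the stable range. Then there is
an integer $m\geq1$ such that
\[
D\mid2^n\bigl(k^{n+1}+(-1)^n\bigr)\quad\text{for all }k\geq3
\text{ prime to }2mD.
\]
\end{prop}

\begin{proof}
By assumption, $\kappa_n-Da$ is a torsion class for some $a$, say of order
$m$. So $m\kappa_n$ is a multiple of $mD$ in integral cohomology. By
\eqref{transport}, the same is true, with the same $m$, for every spin
surface bundle of genus greater than $g$.

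Given $k$, let $N$ be a power of $2mD$ so large that the bundle of
Proposition \ref{cyclic} has genus greater than $g$. Then
$m\,2^n(k^{n+1}+(-1)^n)$ is a multiple of $mD$ in $\bZ/2N$. Since $mD$
divides $2N$, it is a multiple of $mD$ in $\bZ$. Cancel $m$.
\end{proof}

\subsection{The even classes}

\begin{thm}\label{even}
Let $n\geq1$. In the stable range, every divisor of
$\kappa_{2n}\in H^{4n}(\cM_g^\epsilon;\bZ)$ divides $2^{2n+1}$.
\end{thm}

\begin{proof}
Let $D$ be a divisor, and take $k=1+2mD$ in Proposition \ref{bound}. Then
$0\equiv2^{2n}(k^{2n+1}+1)\equiv2^{2n+1}\pmod D$.
\end{proof}

\subsection{The odd classes}

\begin{thm}\label{odd}
For every spin surface bundle and every $n\geq1$, the number
$2^{2n}\den(B_n/2n)$ divides $\kappa_{2n-1}$.
\end{thm}

The last factor of $2$ comes from the following lemma.

\begin{lem}\label{real}
If $B$ is compact, then $\ind(S)=[V]-r$ for a complex vector bundle $V$ whose
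underlying real vector bundle is trivial.
\end{lem}

\begin{proof}
By means of $S^2\cong\Lambda$, the product of a section of $S$ and a section
of $S\otimes\bar\Lambda$ is a $2$-form on each fiber. For $s=f\sqrt{dz}$ in a
local coordinate, $s\,\delbar s$ is
$ff_{\bar z}\,d\bar z\wedge dz=\frac12d(s^2)$. So its integral over the
fiber is zero by Stokes' formula.

Choose a hermitian metric on $S$, and let $J:S\to S\otimes\bar\Lambda$ be the
conjugate-linear bundle map determined by
$s'\,Js=\langle s',s\rangle\vol$. The operators $Q_t=\delbar_S+tJ$, for
$0\leq t\leq1$, are real-linear and elliptic. Moreover $Q_1$ is injective on
each fiber, because
\[
\int s\,Q_1s=\int|s|^2\vol.
\]

Stabilize the family $Q_t$ over $B\times[0,1]$ by $r$ sections. The kernels
form real vector bundles $V_t$ on $B$, which are all isomorphic. The bundle
$V=V_0$ is complex and $\ind(S)=[V]-r$. Since $\deg S=g-1$, the rank of $V$
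is $r$. Since $Q_1$ is injective, so is the projection
$V_1\to B\times\bC^r$, $(s,v)\mapsto v$. Both sides have real rank $2r$, so
this projection is an isomorphism.
\end{proof}

\begin{proof}[\textup{\textbf{Proof of Theorem \ref{odd}}}]
By subsection \ref{universal}, we may assume that $B$ is a finite complex. If
$g=1$, then the holomorphic $1$-forms on the fibers form a line bundle on
$B$, and evaluation identifies its pullback with $\Lambda$. So $e$ comes from
$B$, and all MMM-classes vanish. Now let $g\neq1$.

Take $V$ as in Lemma \ref{real}. Its Chern classes reduce modulo $2$ to the
Stiefel--Whitney classes of a trivial bundle \cite[\S14]{MS}, so $c_i(V)$ is
twice an integral class for all $i\geq1$. The Newton class $s_{2n-1}(V)$,
whose rational image is $(2n-1)!\ch_{2n-1}(V)$, is an integral polynomial in
the $c_i(V)$ without constant term. Hence $s_{2n-1}(V)=2a$ for an integral
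class $a$.

Proposition \ref{rr} gives
\[
\ch(\ind(S))=\pi_!\bigl(\td(2y)\exp(-y)\bigr)
=\pi_!\bigl(2\td(y)-\td(2y)\bigr).
\]
The component of degree $4n-2$ reads
\[
a=(-1)^n(2^{2n-1}-1)\frac{B_n}{2n}\,\pi_!(y^{2n})
\quad\text{in }H^{4n-2}(B;\bQ).
\]
The number $2^{2n-1}-1$ is prime to $\den(B_n/2n)$. Indeed, it is odd, and if
an odd prime $p$ divides $\den(B_n/2n)$, then $(p-1)\mid2n$ by
\eqref{staudt}, whence $2(2^{2n-1}-1)\equiv-1\pmod p$. Therefore
$\den(B_n/2n)$ divides $\pi_!(y^{2n})$. Proposition \ref{easy} finishes the
proof.
\end{proof}

It remains to prove part 4 of the Main Theorem.

\begin{thm}\label{optimal}
Let $n\geq1$. If $D=2^{2n}D'$ divides
$\kappa_{2n-1}\in H^{4n-2}(\cM_g^\epsilon;\bZ)$ in the stable range, then
$D'$ divides $\den(B_n/2n)$.
\end{thm}

\begin{proof}
By Proposition \ref{bound}, we have $k^{2n}\equiv1\pmod{2D'}$ for all
$k\geq3$ prime to $2mD$. These $k$ represent all units modulo $2D'$. Let
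$p^j$, with $j\geq1$, be a prime power dividing $D'$. If $p$ is odd, there is
a unit of order $(p-1)p^{j-1}$ modulo $p^j$. If $p=2$, the unit $5$ has order
$2^{j-1}$ modulo $2^{j+1}$. In both cases $(p-1)p^{j-1}$ divides $2n$, so
$p^j$ divides $\den(B_n/2n)$ by \eqref{staudt}.
\end{proof}

For example, the maximal divisors of $\kappa_1,\ldots,\kappa_5$ in the stable
range are $48$, $8$, $1920$, $32$ and $16128$.

\begin{thebibliography}{GMT}

\bibitem[AB]{AB} L.~Ahlfors, L.~Bers, \emph{Riemann's mapping theorem for
variable metrics}, Ann. of Math. 72 (1960).

\bibitem[At]{At} M.~F.~Atiyah, \emph{Riemann surfaces and spin structures},
Ann. Sci. \'Ecole Norm. Sup. (4) 4 (1971), 47--62.

\bibitem[AS]{AS} M.~F.~Atiyah, I.~M.~Singer, \emph{The index of elliptic
operators IV}, Ann. of Math. 93 (1971).

\bibitem[Ba]{Ba} T.~Bauer, \emph{An infinite loop space structure on the
nerve of spin bordism categories}, Q. J. Math. 55 (2004), 117--133.

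\bibitem[Br]{Br} G.~E.~Bredon, \emph{Introduction to compact transformation
groups}, Academic Press, 1972.

\bibitem[De]{De} P.~Deligne, \emph{Le d\'eterminant de la cohomologie},
Contemp. Math. 67 (1987).

\bibitem[EE]{EE} C.~J.~Earle, J.~Eells, \emph{A fibre bundle description of
Teichm\"uller theory}, J. Differential Geom. 3 (1969).

\bibitem[ES]{ES} C.~J.~Earle, A.~Schatz, \emph{Teichm\"uller theory for
surfaces with boundary}, J. Differential Geom. 4 (1970).

\bibitem[E1]{E1} J.~Ebert, \emph{Characteristic classes of spin surface
bundles: Applications of the Madsen--Weiss theory}, Dissertation, Bonn, 2006,
arXiv:math/0611612.

\bibitem[E2]{E2} J.~Ebert, \emph{Divisibility of Miller--Morita--Mumford
classes of spin surface bundles}, Q. J. Math. 59 (2008).

\bibitem[Ga]{Ga} S.~Galatius, \emph{Mod $2$ homology of the stable spin
mapping class group}, Math. Ann. 334 (2006), arXiv:math/0505009.

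\bibitem[GMT]{GMT} S.~Galatius, I.~Madsen, U.~Tillmann, \emph{Divisibility of
the stable Miller--Morita--Mumford classes}, J. Amer. Math. Soc. 19 (2006),
759--779.

\bibitem[H1]{H1} J.~Harer, \emph{The virtual cohomological dimension of the
mapping class group of an orientable surface}, Invent. Math. 84 (1986).

\bibitem[H2]{H2} J.~Harer, \emph{Stability of the homology of the moduli
spaces of Riemann surfaces with spin structure}, Math. Ann. 287 (1990).

\bibitem[KU]{KU} N.~Kawazumi, T.~Uemura, \emph{Riemann--Hurwitz formula for
Morita--Mumford classes and surface symmetries}, Kodai Math. J. 21 (1998).

\bibitem[LM]{LM} H.~B.~Lawson, M.-L.~Michelsohn, \emph{Spin geometry},
Princeton University Press, 1989.

\bibitem[LP]{LP} J.~Lee, T.~H.~Parker, \emph{Recursion formulas for spin
Hurwitz numbers}, arXiv:1212.1825.

\bibitem[MT]{MT} I.~Madsen, U.~Tillmann, \emph{The stable mapping class group
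and $Q(\bC P^\infty_+)$}, Invent. Math. 145 (2001).

\bibitem[MW]{MW} I.~Madsen, M.~Weiss, \emph{The stable moduli space of
Riemann surfaces: Mumford's conjecture}, Ann. of Math. 165 (2007).

\bibitem[MS]{MS} J.~Milnor, J.~Stasheff, \emph{Characteristic classes},
Princeton University Press, 1974.

\bibitem[Mo]{Mo} S.~Morita, \emph{Characteristic classes of surface bundles},
Invent. Math. 90 (1987), 551--577.

\bibitem[RW1]{RW1} O.~Randal-Williams, \emph{Homology of the moduli spaces
and mapping class groups of framed, $r$-Spin and Pin surfaces}, J. Topol. 7
(2014), arXiv:1001.5366.

\bibitem[RW2]{RW2} O.~Randal-Williams, \emph{The Picard group of the moduli
space of $r$-Spin Riemann surfaces}, Adv. Math. 231 (2012), arXiv:1102.0715.

\end{thebibliography}

\end{document}
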